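\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\Br{\mathbb R}
\def\Bz{\mathbb Z}
\def\Bc{\mathbb C}
\def\Ent{\mathsf H}
\def\Inf{\mathsf I}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Codes which cannot be made local]
{Codes on tiling dynamical systems which cannot be made local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Curtis-Hedlund-Lyndon Theorem is known to fail for tiling dynamical
systems. We show that it cannot be restored by changing or enlarging the
system: there is a strictly ergodic 1-dimensional tiling system with an
automorphism which is not a factor, even measurably, of any local code. We
also find the exact order of complexity at which a change by topological
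conjugacy stops being enough. If a minimal system has
$\liminf p(n)/n^2=0$, then each of its automorphisms is conjugate to a local
one, but this fails for a strictly ergodic system with $p(n)=O(n^2)$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Curtis-Hedlund-Lyndon Theorem \cite{H} identifies the factor maps between
subshifts with the sliding block codes. For tilings, the counterpart of a
sliding block code is a {\em local code}, one for which a window of fixed size
determines both the type and the exact position of the central tile of the
image. Petersen \cite{P} and Radin and Sadun \cite{RS} found factor maps
between 1-dimensional tiling systems which are not local, and even conjugate
systems between which no conjugacy is local.

Later work has tied this phenomenon to the choice of the shapes of the tiles.
Clark and Sadun \cite{CS} studied the changes of shape which give
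conjugacies. Kellendonk and Sadun \cite{KS} proved that every conjugacy
between repetitive systems of finite local complexity is a local one composed
with an arbitrarily small change of shape; see \cite{JS} for general
homeomorphisms. For substitution systems with their self-similar shapes,
Holton, Radin and Sadun \cite{HRS} proved that conjugacies are local. So one
might hope that every code becomes local when the tiles are well chosen. The
real test of this hope is a code from a system to itself, since then one
choice must serve for both domain and range.

We show that the hope is false in a strong sense. We construct an automorphism
of a strictly ergodic 1-dimensional tiling system which is not local in any
conjugate system, or in any measurably isomorphic one, and which does not lift
to a local code on any extension (Theorem \ref{A}). We also determine how
complex a minimal system must be to carry an automorphism which is not
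conjugate to a local one: quadratic complexity is necessary, and it can be
attained (Theorem \ref{B}). First we prove the necessity, and then we give the
two examples, which come from one construction.

The positive result extends to tiling flows a theorem of Cyr and Kra \cite{CK}
on automorphisms of subshifts. We use their theorem; the work lies in finding
an invariant cross section to which it applies, and for this we borrow the use
of local periods from the study of Nivat's conjecture \cite{QZ}. For linear
complexity and in the absence of infinitesimals, Schmieding and Yang \cite{SY}
have related results on flow equivalences. The examples are `simple' codes in
the sense of \cite{P}. They are built from Toeplitz-like sequences by a
recursion modeled on that for Golay's complementary sequences \cite{G}. An
earlier result of a similar flavor is the tiling space in \cite{JS} which is
homeomorphic, but not conjugate, to one of finite local complexity.

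\section{Tiling systems and their automorphisms}\label{systems}

Let $(X,T)$ be a subshift on a finite alphabet, with $p_X(n)$ words of length
$n$, and let $g:X\to(0,\infty)$ depend only on the central entry. A {\em tiling
system} is the flow $\Omega=(X,T)_g$ built under $g$. Its points are the
classes $[x,s]$, with $[x,s+g(x)]=[Tx,s]$, and we write the action as
$[x,s]+t=[x,s+t]$. (A locally constant $g$ is brought to this form by passing
to higher blocks.) We identify $x\in X$ with $[x,0]$, a tiling with a vertex at
the origin.

We regard a tiling $\omega$ as a function on $\Br$: if $\omega+t=[x,s]$ with
$0\le s<g(x)$, then $\omega(t)=(x_0,s)$. We call $s$ the {\em offset} at $t$.
Two tilings {\em agree} on a set if these functions do. We will often use the
following fact:
\begin{equation}\label{V}
\text{if }\omega(t)=\omega(t')\text{ and $|t-t'|$ is less than every tile
length, then }t=t'.
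\end{equation}

A {\em code}, or {\em factor map}, is a continuous onto map
$\phi:\Omega\to\Omega'$ commuting with translations, and an {\em automorphism}
is an invertible code from $\Omega$ to itself. A code is {\em local}, with
radius $r$, if $(\phi\omega)(0)$ is determined by the restriction of $\omega$
to $[-r,r]$. If $A$ is an automorphism of $(X,T)$ and $t:X\to\Br$ is
continuous, then the formulas
\begin{equation}\label{simple}
t\circ T-t=g-g\circ A,\qquad \phi[x,s]=[Ax,s+t(x)]
\end{equation}
give an automorphism $\phi$ of $\Omega$, the first being the condition for the
second to be well defined. Following \cite{P}, we call such a $\phi$ {\em
simple}.

Let $\phi:\Omega\to\Omega$ and $\psi:\Omega'\to\Omega'$ be codes. They are
{\em conjugate} if $\psi=\theta\phi\theta^{-1}$ for an invertible code
$\theta$, which need not be local. We call $\phi$ a {\em measurable factor} of
$\psi$ if there are a probability measure $\mu'$ on $\Omega'$, invariant under
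$\psi$ and under translations, and a Borel map $\pi:\Omega'\to\Omega$ which
commutes a.e.\ with each translation and satisfies $\pi\psi=\phi\pi$ a.e. Such
a measure always exists, by the Markov-Kakutani Theorem, so this notion
includes continuous factors and conjugacies.

\begin{thm}\label{A}
There is a strictly ergodic tiling system of zero entropy with an automorphism
which is not a measurable factor of any local code from a tiling system to
itself.
\end{thm}

\begin{thm}\label{B}
{\rm(a)} Let $\Omega=(X,T)_g$ be minimal, with $\liminf p_X(n)/n^2=0$. Then
every automorphism of $\Omega$ has a positive power which is a translation,
and is conjugate to an automorphism which is both local and simple.

{\rm(b)} There is a strictly ergodic tiling system with $p_X(n)=O(n^2)$ having
an automorphism which is not conjugate to any local code.
\end{thm}

\begin{rem}
Cutting each tile into $m$ labeled pieces gives a conjugate system of
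complexity at most $m\,p_X(\lceil n/m\rceil+1)$. Hence in (b) we can make
$\limsup p_X(n)/n^2$ as small as we like, and the $0$ in (a) cannot be replaced
by any positive bound.
\end{rem}

Every code is local up to a small translation. This is well known (cf.\
\cite[Lemma 10]{HRS}), and we recall the reason.

\begin{prop}\label{transport}
Given a code $\phi$ and $\epsilon>0$, there is $r$ with the following
property. If $a\le b$ and $\omega,\omega'$ agree on $[a-r,b+r]$, then
$\phi\omega$ and $\phi\omega'+e$ agree on $[a,b]$ for some $e$ with
$|e|<\epsilon$.
\end{prop}

\begin{proof}
We may assume that $2\epsilon$ is less than every tile length in the range. By
uniform continuity there is $r$ such that, for each $t\in[a,b]$, the tilings
$\phi\omega$ and $\phi\omega'+e_t$ agree on $[t-1,t+1]$ for some
$|e_t|<\epsilon$. By (\ref{V}), $e_t$ is constant.
\end{proof}

\section{Systems of low complexity}\label{low}

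In this section we prove Theorem \ref{B}(a). Let $\Omega$ satisfy its
hypotheses and let $\phi$ be an automorphism. If $X$ is finite, then $\phi$ is
a translation and there is nothing to prove. So assume that $\Omega$ has no
periodic orbits, and rescale so that all tiles have length at least $1$.

We use two elementary facts. First, by minimality, an automorphism which maps
some orbit to itself is a translation. Second, if $U\subset X$ is clopen,
$e:U\to\Br$ is continuous, and $\phi^jx+e(x)\in X$ for all $x\in U$, then these
points form a clopen subset of $X$. Indeed, this set is compact, and it is the
intersection of $X$ with the image under $\phi^j$ of the open set
$\{x+e(x)+t:x\in U,\ |t|<1/2\}$.

Call a set $C\subset X$ {\em $d$-separated} if $x\in C$ and $0<t\le d$ imply
$x+t\notin C$.

\begin{lem}\label{section}
Suppose there are a nonempty clopen $C\subset X$ and a continuous $u:C\to\Br$
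such that $Gx=\phi x+u(x)$ lies in $C$ for all $x\in C$, and $C$ is
$2\max|u|$-separated. Then $\phi$ satisfies the conclusions of Theorem
\ref{B}(a).
\end{lem}

\begin{proof}
By separation, $G$ is one-to-one, and it maps the visits of $\omega$ to $C$ to
visits of $\phi\omega$ to $C$ in order, moving each by a bounded amount. If the
clopen set $C\setminus GC$ were nonempty, every orbit would visit it with lower
density at least some fixed $d>0$. Then $\phi^j\omega$ would visit $C$ with
lower density at least $jd$ for all $j$, which is absurd. So $G$ is a
homeomorphism of $C$ commuting with the first return map $T_C$.

Code the points of $C$ by their central blocks of a large fixed length. This
presents $(C,T_C)$ as a minimal subshift of complexity at most $p_X(cn)$ for
some integer $c$, and $\Omega$ as $(C,T_C)_h$, where $h$ is the return time.
By \cite[Theorem 1.1]{CK}, every automorphism of a transitive subshift with
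$\liminf p(n)/n^2=0$ has a positive power which is a power of the shift. Thus
$G^m=T_C^k$ for some $m\ge1$ and $k\in\Bz$, and $\phi^m$ is a translation.

Now $\phi$ has the form (\ref{simple}) over $C$, with $A=G$ and $t=-u$. Hence
$\bar h=\frac1m\sum_{j<m}h\circ G^j$ satisfies $h-\bar h=v\circ T_C-v$ for a
continuous $v$. The conjugacy $[x,s]\mapsto[x,s+v(x)]$ onto $(C,T_C)_{\bar h}$
carries $\phi$ to a simple automorphism $[x,s]\mapsto[Gx,s+\bar t(x)]$, where
\[
\bar t\circ T_C-\bar t=\bar h-\bar h\circ G=(h-h\circ T_C^k)/m .
\]
The right side is the coboundary of a locally constant function. By minimality,
$\bar t$ is locally constant. Since $G$ is a sliding block code, the new
automorphism is local.
\end{proof}

It remains to find $C$ and $u$. Suppose first that $\phi^m$ is a translation,
with $m\ge1$ least. Composing $\phi$ with a translation gives $\psi$ of order
$m$. For a fixed $x^*\in X$, the points $\psi^jx^*$, $0\le j<m$, lie on
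distinct orbits. On a small cylinder $U$ about $x^*$ choose continuous
functions $e_j$, with $e_0=e_m=0$, such that $\psi^jx+e_j(x)\in X$. Let $C$
consist of all these points, and let $G$ increase $j$ by one. As $U$ shrinks,
$u$ stays bounded, while the separation of $C$ tends to infinity. So Lemma
\ref{section} applies.

From now on assume that no positive power of $\phi$ is a translation. Then
\begin{equation}\label{ends}
\omega\text{ and }\phi^m\omega+s\text{ do not agree on any right half-line, if }
(m,s)\ne(0,0),
\end{equation}
since a limit point $\omega'$ of $\omega+t$ as $t\to\infty$ would satisfy
$\phi^m\omega'+s=\omega'$. Fix an integer $r$, larger than all tile lengths,
which serves in Proposition \ref{transport} for both $\phi$ and $\phi^{-1}$
with $\epsilon=1/10$. Put $\rho=2r+1$.

\begin{lem}\label{return}
There is $N\ge1$ such that, with $a=\rho N$, every $\omega$ agrees on
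$[-100a,100a]$ with $\phi^m\omega+s$ for some $(m,s)\neq(0,0)$ with
$0\le m\le N$ and $|s|\le a$.
\end{lem}

\begin{proof}
Choose $N$ with $p_X(204\rho N+1)\le N^2$. Each of the tilings $\phi^j\omega$,
$0\le j\le N$, has at least $N$ vertices in $[0,rN)$. So there are distinct
pairs $(j,v)$ and $(j+m,v')$, with $m\ge0$, such that $\phi^j\omega+v$ and
$\phi^{j+m}\omega+v'$ agree on $[-102a,102a]$. Apply Proposition
\ref{transport} to $\phi^{-1}$ a total of $j$ times, and translate by $-v$.
This gives the required agreement, with $|s|\le rN+N/10\le a$. If $m=0$, the
relative shift starts at $v'-v\ne0$, changes by less than $1/10$ at each step,
and by (\ref{V}) never has modulus in $(0,1)$. Hence $s\ne0$.
\end{proof}

A {\em fork of depth $\ell$} is a pair $x,y\in X$ which agree on $[-\ell,0)$
but not at $0$. If two tilings agree on an interval, their first point of
disagreement to its right is a vertex of both, and so yields a fork.

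\begin{lem}\label{fork}
If $(x,y)$ is a fork of depth $\ell>\rho$, then $(\phi x+u,\phi y+u+e)$ is a
fork of depth $\ell-\rho$ for some $|u|\le\rho$ and $|e|<1/10$.
\end{lem}

\begin{proof}
For some $|e|<1/10$, the tilings $\phi x$ and $\phi y+e$ agree on
$[-\ell+r,-1-r]$. If they agreed on $[-\ell+r,r]$, then $x$ and $y+e+e'$ would
agree on $[-\ell+2r,0]$ for some $|e'|<1/10$. Comparing at $-1$ and using
(\ref{V}), we would get $e+e'=0$, contrary to $x(0)\ne y(0)$. So the first
disagreement is at some $u\in(-1-r,r]$.
\end{proof}

Call $x\in X$ an {\em $(m,\sigma,\ell)$-break} if $(x,\phi^mx+s)$ is a fork of
depth $\ell$ for some $|s|\le\sigma$. When $m=0$ we also require $s<0$, and
hence $s\le-1$. For fixed parameters the breaks form a closed set.

\begin{lem}\label{breaks}
There are $0\le m\le N$, $\sigma\le4a$ and $20a\le\ell\le40a$ such that an
$(m,\sigma,\ell)$-break exists, and the set $B$ of all
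$(m,\sigma+a,\ell-a)$-breaks is $2a$-separated.
\end{lem}

\begin{proof}
Suppose first that some $\omega$ agrees with $\omega-q$, where $0<q\le4a$, on an
interval of length $20a$. By (\ref{ends}) there is a $(0,4a,20a)$-break. If $x$
and $x+t$ are in $B$, with $0<t\le2a$ and with shifts $-q_1$ and $-q_2$
respectively, then
\[
x(0)=x(-q_2)=x(-q_1-q_2)=x(-q_1).
\]
This contradicts the fact that $(x,x-q_1)$ is a fork.

Now suppose that there is no such $\omega$. Then Lemma \ref{return} and
(\ref{ends}) give an $(m,a,40a)$-break with $1\le m\le N$. Let $x$ and $x+t$ be
in $B$, with $0<t\le2a$ and shifts $s$ and $s'$. Both $\phi^mx+s$ and
$\phi^mx+s'$ agree with $x$ on $[-37a,0)$, and $|s-s'|\le4a$. By our
supposition $s=s'$. But the second tiling agrees with $x$ at $0$ and the first
does not.
\end{proof}

We can now finish the proof of Theorem \ref{B}(a). For $x\in B$ there is at
most one $u\in[-\rho,\rho]$ with $\phi x+u\in B$. Where it exists, call it
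$u(x)$ and put $Gx=\phi x+u(x)$. The function $u$ has a closed graph, so it is
continuous on its domain.

Let $x^*$ be an $(m,\sigma,\ell)$-break, and let $U$ be the clopen set of
points of $X$ which agree with $x^*$ on $[-100a,100a]$. By $m$ applications of
Proposition \ref{transport}, every $x\in U$ is an
$(m,\sigma+N/10,\ell)$-break. By Lemma \ref{fork}, the maps $G,G^2,\dots,G^N$
are defined on $U$. (If $m=0$, the shift cannot change sign, since it is at
most $-1$ and changes by less than $1/10$.)

For $x\in U$, Lemma \ref{return} gives $(m',s')\ne(0,0)$, with $0\le m'\le N$
and $|s'|\le a$, such that $\phi^{m'}x+s'\in U$. Since $B$ is $2a$-separated,
we have $m'\ge1$ and $G^{m'}x=\phi^{m'}x+s'\in U$. Therefore the clopen set
\[
C=U\cup GU\cup\dots\cup G^{N-1}U\subset B
\]
is mapped into itself by $G$, and Lemma \ref{section} applies. (In particular,
some positive power of $\phi$ is a translation after all.) \qed

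\section{Examples}\label{examples}

\subsection{The common construction}\label{common}
The subshift will have two tracks, the length of a tile will depend on the two
symbols it carries, and $A$ will slide one track along the other. We arrange
that a single step of $A$ changes the length of any patch by a bounded amount,
while over many steps certain patches slowly stretch.

Suppose given integers $2\le M_k\le D_k$ for $k\ge0$, with $D_k$ odd and
$D_k\to\infty$, and digits $b_{k,i}\in\{0,1\}$ for $0\le i<D_k$. Put
$P_0=Q_0=1$. Inductively, let $q_k$ be the least power of $2$ with
$q_k\ge8D_kP_k$, and set
\[
Q_{k+1}=q_kQ_k,\qquad p_k=4Q_{k+1}+D_k,\qquad P_{k+1}=p_kP_k,\qquad H_k=P_kQ_k .
\]
The $P_k$ are odd, the $Q_k$ are powers of $2$, and
\begin{equation}\label{sizes}
4q_kH_k<P_{k+1}<5q_kH_k,\qquad 8D_kH_k\le Q_{k+1}<16D_kH_k .
\end{equation}

We write sequences as formal series in $z$. At level $k$ we abbreviate
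$w=z^{H_k}$. Let $\zeta=e^{2\pi i/5}$ and $\lambda=\zeta+\zeta^{-1}=0.618\dots$.
Define $2\times2$ matrices of polynomials by $U_0=V_0=I$ and
\[
U_{k+1}=\sum_{i=0}^{q_k-1}w^{ip_k}
\begin{pmatrix}\zeta&w\\-\zeta^{-1}&w\end{pmatrix}U_k,\qquad
V_{k+1}=\sum_{i=0}^{p_k-1}w^{iq_k}\,V_k
\begin{pmatrix}w&-w\\ \zeta^{-1}&\zeta\end{pmatrix}.
\]
Then $U_k$ and $V_k$ have degree less than $H_k$. The product of the two
displayed matrices is $\lambda wI$, and the numbers $ip_k+i'q_k$ represent each
class modulo $p_kq_k$ once. By induction,
\begin{equation}\label{UV}
U_kV_k=\lambda^kK_k(z)I,
\end{equation}
where $K_k$ is a sum of distinct powers of $z$ whose exponents lie in
$[0,2H_k)$ and represent each class modulo $H_k$ once.

Let $F\subset\Bc^2$ consist of the $20$ multiples of the basis vectors
$e_1,e_2$ by tenth roots of unity. For $u,v\in F$, call the $\Bc^2$-valued
sequences $z^nuU_k$ and $z^nV_kv$ a {\em $U$-block} and a {\em $V$-block} of
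{\em level} $k$, with {\em position} $n$, {\em span} $[n,n+H_k)$, and {\em
label} $u$ or $v$. A $U$-block of level $k+1$ at $n$ is a sum of $U$-blocks of
level $k$, its {\em children}. They have disjoint spans and form two
progressions, at the positions $n+ip_kH_k$ and $n+(ip_k+1)H_k$ for
$0\le i<q_k$. The label is constant along each progression. The same holds for
$V$-blocks with $p_k$ and $q_k$ exchanged. In particular, all blocks take their
values in $F\cup\{0\}$.

Define periodic sequences
\begin{equation}\label{roots}
\begin{split}
x^{(k)}&=(1-w^{2q_k})\sum_{n\in\Bz}z^{nP_{k+1}}\sum_{i=0}^{M_k-1}w^{i+2}e_1U_k,\\
y^{(k)}&=(1-w^{D_k})\sum_{n\in\Bz}z^{nQ_{k+1}}\sum_{i=0}^{D_k-1}b_{k,i}w^{i+2}V_ke_1,
\end{split}
\end{equation}
and put $x=\sum_kx^{(k)}$, $y=\sum_ky^{(k)}$. We write $x^{<k}$, $x^{\ge k}$ and
so on for partial sums. The blocks displayed in (\ref{roots}) are the {\em
roots}. The {\em blocks of $x$} and {\em of $y$} are the roots and all their
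descendants.

Blocks of $x$ of level $k+1$ have positions divisible by $P_{k+1}$, which
divides $p_kH_k$. So, modulo $P_{k+1}$, their children lie in $[0,2H_k)$, while
the roots of level $k$ lie in $[2H_k,3q_kH_k)$. For $y$ the corresponding
intervals, modulo $Q_{k+1}$, are $[0,2H_k)$ and $[2H_k,Q_{k+1}/2)$. By downward
induction in any finite partial sum, the blocks of $x$ of a given level $k$
have disjoint spans, and their sum is $x^{\ge k}$; likewise for $y$. Thus $x$
and $y$ take values in $F\cup\{0\}$. Also, $x^{\ge k}$ and $y^{\ge k}$ vanish on
$[-2H_k,2H_k)$.

Let $(X,T)$ be the subshift obtained as the closure of the set of sequences
\[
\xi^{a,c}=(x_{a+n},\,y_{c-a-n})_{n\in\Bz}\qquad(a,c\in\Bz).
\]
Then $T\xi^{a,c}=\xi^{a+1,c}$. Moving the second track one step to the right is
an automorphism $A$ of $(X,T)$, with $A\xi^{a,c}=\xi^{a,c+1}$.

For large $k$, a given word of $x$ is a word of the $P_k$-periodic sequence
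$x^{<k}$, which coincides with $x$ on $[-2H_k,0)+P_{k+1}\Bz$. So the word occurs
in $x$ along a whole residue class modulo $P_{k+1}$. The same holds for $y$
modulo $Q_{k+1}$. By the Chinese Remainder Theorem, $X$ is minimal. By the same
theorem, every $\xi^{a,c}$ coincides with a shift of the single periodic
sequence $(x^{\le k}_n,y^{\le k}_{-n})$ outside a set of period $H_{k+1}$ and
density at most $2H_k/P_{k+1}+2H_k/Q_{k+1}$. This density tends to $0$. Hence
$X$ has zero entropy, and words have uniform frequencies. Let $\nu$ be the
unique invariant probability measure; it is also $A$-invariant.

For sequences $\alpha,\gamma$, one of them finitely supported, put
$\langle\alpha,\gamma\rangle_c=\sum_n\alpha_n\cdot\gamma_{c-n}$, using the
bilinear dot product. This is the coefficient of $z^c$ in their product. Let
$\sigma_k(n)\in\{0,\pm1\}$ be the sign of the root of $y^{(k)}$ at position $n$,
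or $0$ if there is none. The coefficient of $z^d$ in $K_k(z)(1+\dots+w^{i-1})$
is always $0$ or $1$. It is $1$ for $H_k\le d<iH_k$, and $0$ unless
$0\le d<(i+1)H_k$. So for a {\em run}
$\alpha=z^{n_0}(1+\dots+w^{i-1})e_1U_k$, Equation (\ref{UV}) gives
\begin{equation}\label{run}
\Bigl|\langle\alpha,y^{(k)}\rangle_c-\lambda^k\sum_{n:\ 0\le c-n_0-n<iH_k}
\sigma_k(n)\Bigr|\le2\lambda^k .
\end{equation}

For $a\in\Bz$, let $\alpha$ be the sum of the roots of $x^{(k)}$ whose spans lie
in $[P_{k+1}\lfloor a/P_{k+1}\rfloor,a)$, and define
\[
W_k(a,c)=\langle\alpha,y^{(k)}\rangle_c .
\]
This real number depends only on $a$ modulo $P_{k+1}$ and $c-a$ modulo
$Q_{k+1}$. The roots in a full period of $x^{(k)}$ contribute $0$, because
$Q_{k+1}$ divides $2q_kH_k$. Hence $W_k(a,c)=0$ for $-q_kH_k\le a\le2H_k$, and
the sums over $k$ below are finite. Since $\alpha$ is a difference of two
(possibly empty) runs, (\ref{run}) gives
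\begin{equation}\label{slow}
|W_k(a,c+j)-W_k(a,c)|\le12\lambda^k\qquad(0\le j\le H_k).
\end{equation}

\begin{prop}\label{sums}
There is a constant $C_0\ge36$, independent of all the choices made above, such
that for all $a<a'$ and all $c$,
\[
\Bigl|\sum_{a\le n<a'}x_n\cdot y_{c-n}-\sum_k\bigl(W_k(a',c)-W_k(a,c)\bigr)\Bigr|
\le C_0 .
\]
\end{prop}

\begin{proof}
We drop the subscript $c$; all implied constants are absolute. Say that a
$U$-block at $n$ and a $V$-block at $n'$, both of level $k$, {\em meet} if
$0\le c-n-n'<2H_k$. If they do not meet, no parts of them have a nonzero
bracket. If they do, their bracket has modulus at most $\lambda^k$. A block
meets at most two members of any family of blocks with disjoint spans.

A {\em comb} of level $k$ is a sum of consecutive terms from one of the two
progressions of children of a block of level $k+1$. We need two facts.

(i) {\em A $U$-comb and a $V$-comb of level $k$ have bracket $O(\lambda^k)$.}
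This follows from (\ref{UV}), since the numbers $ip_k+i'q_k$ are distinct.

(ii) {\em A $U$-comb of level $k$ has bracket $O(\lambda^k)$ with $y^{(k)}$, and
a $U$-block of level greater than $k$ has bracket $0$ with $y^{(k)}$. The same
holds for $V$ and $x^{(k)}$.} Indeed, $p_k\equiv D_k$ modulo $Q_{k+1}$, so
$y^{(k)}=(1-w^{p_k})y'$, where $y'$ is a $Q_{k+1}$-periodic sum of blocks with
disjoint spans. The product with a comb of $i$ terms telescopes to the product
of a single block with $(1-w^{ip_k})y'$. Its coefficients are $O(\lambda^k)$,
and they vanish for a full progression, $i=q_k$. For $x^{(k)}$ use in the same
way the factor $1-w^{q_k}$ of $1-w^{2q_k}$, and the fact that $P_{k+1}$ divides
$p_kq_kH_k$.

The restriction of $x$ to $J=[a,a')$ is the sum of the maximal blocks of $x$
whose spans lie in $J$. Those of level $k$ are the roots of $x^{(k)}$ in $J$,
whose sum we call $\alpha_k$, together with at most four combs. The combs come
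from the at most two blocks of level $k+1$ whose spans intersect $J$ without
lying in it. By (ii), all of these have bracket $0$ with $y^{<k}$.

Each comb has bracket $O(\lambda^k)$ with $y^{(k)}$ by (ii). It has bracket
$O(\lambda^k)$ with $y^{>k}$ by (i), since its parent meets at most two blocks
of $y$ of level $k+1$.

Next let $\gamma$ be the sum of the non-root blocks of $y$ of level $k$ whose
positions $n'$ satisfy $c-n'\in J$. Both $\langle\alpha_k,y^{>k}\rangle$ and
$\langle x^{(k)},\gamma\rangle$ are sums over meeting pairs of blocks of level
$k$. They differ only in pairs whose $U$-block has position within $2H_k$ of an
end of $J$, and so they differ by $O(\lambda^k)$. Since $\gamma$ consists of
blocks of level $k+1$ and at most four combs, (ii) gives
$\langle\alpha_k,y^{>k}\rangle=O(\lambda^k)$.

Finally, since full periods contribute $0$, the difference
$W_k(a',c)-W_k(a,c)$ is the bracket of $y^{(k)}$ with the sum of the roots of
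$x^{(k)}$ whose spans end in $J$. These are the roots in $\alpha_k$ and at most
one more. Thus the total error at level $k$ is $O(\lambda^k)$, and we sum over
$k$.
\end{proof}

Now fix $\kappa=1/(400C_0)$ and $M_k=\lceil1/(4\kappa\lambda^k)\rceil$, so that
\begin{equation}\label{quarter}
1/4\le\kappa\lambda^kM_k\le1/4+\kappa .
\end{equation}
Define the ceiling function by
\[
g(\xi)=1+\kappa\operatorname{Re}(u\cdot v)\quad\text{if }\xi_0=(u,v),
\]
and let $\Omega=(X,T)_g$. This is a strictly ergodic tiling system of zero
entropy, with at most $21^2$ prototiles.

By Proposition \ref{sums} and (\ref{slow}), the ergodic sums of $g-g\circ A$
along the orbit of $\xi^{0,0}$ are bounded. The Gottschalk-Hedlund Theorem
\cite{GH} says that a continuous function on a minimal system with bounded sums
along an orbit is the coboundary of a continuous function. So there is a
continuous $t$ satisfying (\ref{simple}), and we normalize it by
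$\int t\,d\nu=0$. Let $\phi$ be the resulting automorphism of $\Omega$. Then
\[
\phi^j[\xi,s]=[A^j\xi,s+S_j(\xi)],\qquad S_j=\sum_{i<j}t\circ A^i,\qquad
S_j\circ T-S_j=g-g\circ A^j .
\]
We claim that
\begin{equation}\label{drift}
\Bigl|S_j(\xi^{a,c})-\kappa\sum_k\bigl(W_k(a,c)-W_k(a,c+j)\bigr)\Bigr|
\le2\kappa C_0 .
\end{equation}
Indeed, by Proposition \ref{sums} the expression between the bars, as a
function of $a$, has oscillation at most $2\kappa C_0$. Its mean over $a\in\Bz$
is $0$, because $\int S_j\,d\nu=0$, the series converges uniformly in $a$ by
(\ref{slow}), and the mean of $W_k(\cdot,c)$ is independent of $c$ by the
Chinese Remainder Theorem.

It remains to choose the $D_k$ and the digits.

\subsection{Example 1}\label{Ex1}
Take any odd $D_k\ge M_k$ and let all $b_{k,i}=1$. We show that this proves
Theorem \ref{B}(b).

To get $p_X(n)=O(n^2)$ it suffices to show that $x$ and $y$ each have $O(n)$
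words of length $n$. Let $H_k\le n<H_{k+1}$. Successive blocks of $x$ of level
$k+1$ are adjacent or are separated by a gap of at least $H_{k+1}$. So every
word of $x$ of length $n$ occurs in one of the $21^2$ sequences
\[
x^{\le k}+(u+z^{H_{k+1}}u')U_{k+1}\qquad(u,u'\in F\cup\{0\}).
\]
Apart from $O(n)$ words which cross $0$, $H_{k+1}$ or $2H_{k+1}$, it then occurs
in one of the $21^2$ sequences
\[
x^{\le k}+\sum_{i\in\Bz}w^{ip_k}(u+wu')U_k\qquad(u,u'\in F\cup\{0\}).
\]
These have period $p_kH_k$. Apart from $O(n)$ words which intersect $[0,2H_k)$
modulo this period, our word occurs in $x^{\le k}$. Finally, $x^{\le k}$ is
periodic, and four cuts in each period divide it into pieces of period $H_k$.
So it has at most $4n+4H_k\le8n$ words of length $n$. The same argument applies
to $y$, because all the digits are $1$.

Next we exhibit a slowly stretching patch. Fix a large $k$ and drop it from the
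notation $q,H,M$. Put $a=-qH/2$, $a'=qH/2$ and $J=(M+3)H$. For $0\le j\le J$ let
\[
\omega_j=[\xi^{a,j},0],\qquad s_j=\sum_{a\le n<a'}g(\xi^{n,j}),\qquad
\text{so that}\quad\omega_j+s_j=[\xi^{a',j},0].
\]
The sequences $\xi^{a,j}$ and $\xi^{a',j}$ coincide for $|n|\le qH/4$. Indeed,
at the places involved we have $x=x^{<k}$ and $y=y^{\le k}$, and $a'-a$ is
divisible by $P_k$ and by $Q_{k+1}$. By uniform continuity of $t$,
\begin{equation}\label{steps}
\max_{j<J}|s_{j+1}-s_j|=\max_{j<J}|t(\xi^{a',j})-t(\xi^{a,j})|\to0
\quad\text{as }k\to\infty .
\end{equation}
On the other hand, $W_l(a',c)=W_l(a,c)$ for $l\ne k$: for $l<k$ by periodicity,
and for $l>k$ because both vanish. Also $W_k(a,c)=0$. By (\ref{run}),
$W_k(a',0)$ and $W_k(a',J)$ are within $2$ of $0$ and of $\lambda^kM$
respectively. So Proposition \ref{sums} and (\ref{quarter}) give
\begin{equation}\label{stretch}
s_J-s_0\ge1/4-4\kappa-2\kappa C_0>1/5 .
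\end{equation}

Suppose that $\psi=\theta\phi\theta^{-1}$ is local for some conjugacy
$\theta:\Omega\to\Omega'$. Choose $0<\epsilon<1/10$ with $3\epsilon$ less than
every tile length in $\Omega'$. Let $R$ be the radius of $\psi$ plus $\max|t|$.
If $k$ is large, Proposition \ref{transport} gives numbers $|e_j|<\epsilon$ such
that $\theta\omega_j$ and $\theta\omega_j+s_j+e_j$ agree on $[-R,R]$. Since
$\theta\omega_{j+1}=\psi\theta\omega_j-t(\xi^{a,j})$, locality shows that
$\theta\omega_{j+1}$ and $\theta\omega_{j+1}+s_j+e_j$ agree at $0$. For large
$k$, (\ref{steps}) and (\ref{V}) now force $s_{j+1}+e_{j+1}=s_j+e_j$ for all
$j<J$. Then $|s_J-s_0|<2\epsilon$, contradicting (\ref{stretch}). \qed

\begin{rem}
The last paragraph uses only (\ref{V}) and Proposition \ref{transport}, whose
analogues hold for tilings of $\Br^d$ with translational finite local
complexity. Multiply the tiles by the unit cubes of a grid in $\Br^{d-1}$, and
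consider $\phi\times\mathrm{id}$ on $\Omega\times(\Br/\Bz)^{d-1}$. We obtain in
every dimension a strictly ergodic system with an automorphism which is not
local in any conjugate system of finite local complexity.
\end{rem}

\subsection{Example 2}\label{Ex2}
We now choose the digits so as to prove Theorem \ref{A}. The idea is that the
long stretch of tiles between two opposite runs of $x^{(k)}$ is pushed back and
forth as a whole, spelling out the digits $b_{k,i}$. If the motion came from a
local code, each part of the stretch would have to know these digits in
advance. Neighboring windows would then share too much information.

The limit on shared information is elementary. Let $(Z_n)$ be a stationary
finite-valued process, and measure entropy in bits. Put
$\Ent_n=\Ent(Z_{[0,n)})$. The mutual information of $Z_{[-n,0)}$ and
$Z_{[0,n)}$ is $\Inf_n=2\Ent_n-\Ent_{2n}\ge0$. By telescoping,
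\begin{equation}\label{budget}
\sum_{i\ge0}\frac{\Inf_{2^in}}{2^{i+1}n}\le\frac{\Ent_n}{n}\le\Ent_1
\qquad\text{for every }n\ge1 .
\end{equation}

Again drop the index $k$ from $q,H,M,D$, and put $L=2MH$ and $N=2^{kL}L$. Let
$\beta_0\dots\beta_{2^N+N-2}$ be a de Bruijn word, that is, a binary word in
which every word of length $N$ occurs exactly once. The digits $b_{k,i}$ are
obtained by repeating each letter of it $2M$ times and appending a $0$. Thus
$D$ is odd and $2M2^N\le D\le4M2^N$.

For $B=(B_1,\dots,B_{N-1})\in\{0,1\}^{N-1}$, let $X_B$ be the set of $\xi\in X$
such that
\[
\bigl|\,|S_{jL}(T^n\xi)|-B_j/4\,\bigr|\le1/100
\qquad\text{for all }1\le j<N\text{ and }|n|\le qH/4 .
\]
These sets are closed and pairwise disjoint.

\begin{lem}\label{bits}
For every $B$ we have $\nu(X_B)\ge2^{1-N}/320$.
\end{lem}

\begin{proof}
Write $a_0=P_{k+1}\lfloor a/P_{k+1}\rfloor$. For $0\le h<2^N$, call $(a,c)$
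{\em $h$-good} if $qH/2\le a-a_0<3qH/2$ and
\[
c-a_0\equiv(M+4)H+hL+d\pmod{Q_{k+1}}\quad\text{for some }0\le d<MH .
\]
Let $(a,c)$ be $h$-good, $|n|\le qH/4$ and $0\le j<N$. Then $W_k(a+n,\cdot)$ is
the bracket of $y^{(k)}$ with the run of $M$ blocks starting at $a_0+2H$. At
$c+jL$, the sum of signs in (\ref{run}) is $M\beta_{h+j}$.

Apply (\ref{drift}) to $S_{jL}(\xi^{a+n,c})$. The terms of level below $k$
vanish, because $Q_k$ divides $L$. Those of level above $k$ contribute at most
$\kappa C_0$ by (\ref{slow}), because $jL\le DH\le H_{k+1}$. Using
(\ref{quarter}), we obtain
\[
\bigl|S_{jL}(T^n\xi^{a,c})-(\beta_h-\beta_{h+j})/4\bigr|
\le3\kappa C_0+5\kappa\le1/100 .
\]
So $\xi^{a,c}\in X_B$, where $B_j=|\beta_h-\beta_{h+j}|$. Every $B$ arises from
exactly two values of $h$.

For fixed $c$ and $h$, the Chinese Remainder Theorem and (\ref{sizes}) show
that the $a$ for which $(a,c)$ is $h$-good have density
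\[
\frac{qH}{P_{k+1}}\cdot\frac{MH}{Q_{k+1}}\ge\frac15\cdot\frac{M}{16D}
\ge\frac{2^{-N}}{320}.
\]
These sets of $a$ are disjoint for different $h$. Since the points $\xi^{a,c}$
are equidistributed for $\nu$ and $X_B$ is closed, the lemma follows.
\end{proof}

Suppose that $\phi$ is a measurable factor, by means of $\mu'$ and $\pi$, of a
local code $\psi:\Omega'\to\Omega'$. We will construct a process, independent of
$k$, which violates (\ref{budget}). We ignore null sets.

The image of $\mu'$ under $\pi$ is the unique invariant measure of $\Omega$,
which is proportional to the product of $\nu$ and Lebesgue measure. Let
\[
E=\{\omega\in\Omega':\pi\omega=[\xi,s]\text{ with }\xi\in X,\ |s-1/2|<1/100\},
\]
and give $E$ the normalized restriction $\mathbb P$ of $\mu'$. Then $\mathbb P$
is nonatomic, and $\xi=\xi(\omega)$ has law $\nu$. The piecewise translation
$\tau\omega=\omega+g(\xi)$ is a measure-preserving bijection of $E$, and
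$\xi(\tau\omega)=T\xi(\omega)$.

Let $f:\Omega\to\{0,1\}$ take the value $1$ exactly when the offset at the
origin differs from $1/2$ by more than $1/8$. If $\xi(\omega)\in X_B$, then
\begin{equation}\label{read}
f(\pi\psi^{jL}\tau^n\omega)=f\bigl([A^{jL}T^n\xi,\,s+S_{jL}(T^n\xi)]\bigr)=B_j
\end{equation}
for $1\le j<N$ and $|n|\le qH/4$. Choose a continuous $f':\Omega'\to[0,1]$ with
\[
\int|f'-f\circ\pi|\,d\mu'<\mu'(E)/128000 .
\]
Since $\psi$ preserves $\mu'$ and $\tau$ preserves $\mathbb P$, for all $i\ge0$
and $n\in\Bz$ we have
\begin{equation}\label{error}
\mathbb P\bigl\{|f'(\psi^i\tau^n\omega)-f(\pi\psi^i\tau^n\omega)|\ge1/4\bigr\}
\le1/32000 .
\end{equation}
Choose an integer $r\ge1$, at least the radius of $\psi$, and $\delta>0$, less
than half of every tile length in $\Omega'$, with the following property:
$|f'(\omega_1)-f'(\omega_2)|<1/4$ whenever $\omega_1$ and $\omega_2+e$ agree on
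$[-r,r]$ for some $|e|<\delta$.

For $\omega\in E$, let $Z_0(\omega)$ record three things: the symbol
$\xi(\omega)_0$; the central block of tile types of $\omega$, of a fixed length
large enough always to cover $[-2,2]$; and the offset of $\omega$ at the origin,
rounded down to a multiple of $\delta$. Then $Z_n=Z_0\circ\tau^n$ is a
stationary finite-valued process.

Suppose that $\omega_1$ and $\omega_2$ have the same $Z_{[-\ell,\ell]}$. For
$|n|\le\ell$, the map $\tau^n$ translates both by the same amount $t_n$, and
$\omega_1$ agrees with $\omega_2+e_n$ on $[t_n-2,t_n+2]$ for some
$|e_n|<\delta$. As $1/2<g<2$, it follows from (\ref{V}) that the $e_n$ have a
common value $e$, and that $\omega_1$ and $\omega_2+e$ agree on
$[-\ell/2,\ell/2]$. By locality, $\psi^i\omega_1$ and $\psi^i\omega_2+e$ agree on
$[-r,r]$ as long as $r(i+1)\le\ell/2$, with the same $e$ for all $i$. Therefore
\begin{equation}\label{predict}
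Z_{[-\ell,\ell]}\text{ determines }f'\circ\psi^i\text{ to within }1/4,
\text{ if }1\le i\le\ell/(4r).
\end{equation}

Now let $k$ be large. By Lemma \ref{bits} we can choose events
$G_B\subset\{\xi\in X_B\}$, each of probability exactly $2^{1-N}/320$. Their
union $G$ has probability $1/320$, and conditionally on $G$ the $B_j$ are
independent fair bits.

Let $m=2^iL$ with $0\le i<kL$, so that $m<N$. Put $\ell=4rmL$ and $n=3\ell$.
Since $qH/4\ge2^{N+1}L$, we have $2\ell\le qH/4$ for large $k$. The blocks
$Z^-=Z_{[-n,0)}$ and $Z^+=Z_{[0,n)}$ contain the windows of radius $\ell$
centered at $-2\ell$ and at $\ell$ respectively. Round the values supplied by
(\ref{predict}) to the nearest integer. By (\ref{read}) and (\ref{error}), each
of $Z^-$ and $Z^+$ yields in this way a guess for each of $B_1,\dots,B_m$, and
each guess is wrong with conditional probability at most $1/100$ given $G$.

The binary entropy of $1/100$ is less than $1/10$. Write
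$B'=(B_1,\dots,B_m)$, and use the subscript $G$ for conditioning on $G$. By
Fano's inequality,
\[
\Inf_G(Z^-;Z^+)\ge\Ent_G(B')-\Ent_G(B'\mid Z^-)-\Ent_G(B'\mid Z^+)\ge4m/5 .
\]
Conditioning on the indicator of $G$ raises mutual information by at most one
bit. Hence, for large $k$,
\[
\Inf_n\ge\frac1{320}\cdot\frac{4m}5-1\ge\frac m{800},\qquad\text{so}\quad
\frac{\Inf_n}{2n}\ge\frac1{19200\,rL}.
\]
This holds for each of the $kL$ values $n=2^i\cdot12rL^2$, $0\le i<kL$. By
(\ref{budget}), $\Ent_1\ge k/(19200\,r)$. But neither $r$ nor the process
depends on $k$, so this is impossible. Theorem \ref{A} is proved. \qed

\begin{rem}
Both of our examples are simple. We do not know whether every automorphism of a
minimal tiling system is conjugate to a simple one; by Theorem \ref{B}(a), a
counterexample would need at least quadratic complexity. Nor have we determined
the least complexity at which the stronger behavior of Theorem \ref{A} can
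occur.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CS} A. Clark and L. Sadun, {\em When shape matters: deformations of
tiling spaces}, Ergodic Theory Dynam. Systems {\bf 26} (2006), 69--86.

\bibitem{CK} V. Cyr and B. Kra, {\em The automorphism group of a shift of
subquadratic growth}, Proc. Amer. Math. Soc. {\bf 144} (2016), 613--621.

\bibitem{G} M. J. E. Golay, {\em Complementary series}, IRE Trans. Inform.
Theory {\bf 7} (1961), 82--87.

\bibitem{GH} W. H. Gottschalk and G. A. Hedlund, {\em Topological Dynamics},
Amer. Math. Soc. Colloq. Publ. {\bf 36}, 1955.

\bibitem{H} G. A. Hedlund, {\em Endomorphisms and automorphisms of the shift
dynamical system}, Math. Systems Theory {\bf 3} (1969), 320--375.

\bibitem{HRS} C. Holton, C. Radin and L. Sadun, {\em Conjugacies for tiling
dynamical systems}, Comm. Math. Phys. {\bf 254} (2005), 343--359.

\bibitem{JS} A. Julien and L. Sadun, {\em Tiling deformations, cohomology, and
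orbit equivalence of tiling spaces}, Ann. Henri Poincar\'e {\bf 19} (2018),
3053--3088.

\bibitem{KS} J. Kellendonk and L. Sadun, {\em Meyer sets, topological
eigenvalues, and Cantor fiber bundles}, J. London Math. Soc. {\bf 89} (2014),
114--130.

\bibitem{P} K. Petersen, {\em Factor maps between tiling dynamical systems},
Forum Math. {\bf 11} (1999), 503--512.

\bibitem{QZ} A. Quas and L. Zamboni, {\em Periodicity and local complexity},
Theoret. Comput. Sci. {\bf 319} (2004), 229--240.

\bibitem{RS} C. Radin and L. Sadun, {\em Isomorphism of hierarchical
structures}, Ergodic Theory Dynam. Systems {\bf 21} (2001), 1239--1248.

\bibitem{SY} S. Schmieding and K. Yang, {\em The mapping class group of a
minimal subshift}, arXiv:1810.08847.

\end{thebibliography}

\end{document}
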